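\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lh}{\mathcal{L}^h}
\newcommand{\Lk}{\mathcal{L}^h_\kappa}
\newcommand{\N}{\mathcal{N}}

\title{Stabilized integrating factor Runge--Kutta method:\\
exact conditions and optimal cost for unconditional\\
preservation of the maximum bound principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stabilized integrating factor Runge--Kutta (sIFRK) method can preserve the
maximum bound principle (MBP) of semilinear parabolic equations for every
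time-step size. So far only sufficient conditions have been available, and the
known schemes of arbitrary order have a cost that grows factorially with the
order. In this paper, we give a necessary and sufficient condition for
unconditional MBP preservation, and show that under this condition the
Runge--Kutta order conditions collapse to quadrature conditions on the
individual stages. We then study the least number $S(p)$ of stages needed for
order $p$. We prove that $S(p)=1,2,3,6,10$ for $p=1,\dots,5$, with explicit
optimal schemes, and that
\[
0.115\,p^3\ln p\le S(p)\le 0.12\,p^3\ln p
\]
for all sufficiently large $p$. In addition, we derive an error estimate whose
constant does not depend on the Butcher table, and show that unconditionally
MBP-preserving schemes of strong stability-preserving type have order at most two.
\end{abstract}

\section{Introduction}\label{sec1}

We are concerned with the time integration of semilinear parabolic equations
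\begin{equation}\label{pde}
u_t=\mathcal{L}u+f[u],
\end{equation}
where $\mathcal{L}$ is an elliptic operator and $f$ is a pointwise
nonlinearity. Many such equations obey the maximum bound principle (MBP): a
solution that starts in a certain interval $[-\gamma,\gamma]$ never leaves it.
The standard example is the Allen--Cahn equation, with $f[u]=u-u^3$ and
$\gamma=1$. A time-stepping scheme is called unconditionally MBP-preserving if
it keeps this bound whatever the time-step size.

Exponential integrators with linear stabilization are a natural source of such
schemes. Du, Ju, Li and Qiao \cite{Du19,Du21} treated the exponential time
differencing (ETD) schemes of orders one and two. Higher orders have been
reached by cutting off \cite{LYZ} or rescaling \cite{QWZZ}, and by replacing
the exponential factors with suitable approximations \cite{ZQXS,ZYQS}.

The integrating factor Runge--Kutta (IFRK) method of Lawson \cite{Lawson} needs
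no such modification. Its strong stability-preserving (SSP) and MBP-preserving
versions were studied under step-size restrictions in \cite{IGG,JLQY}. Li, Li,
Ju and Feng \cite{LLJF} added stabilization and introduced the stabilized IFRK
(sIFRK) method. Their main theorem gives sufficient conditions for
unconditional MBP preservation, which they verified for schemes up to order
three. They asked whether the conditions are necessary, and left open the
existence of higher-order schemes. Quan, Zheng and Zhou \cite{QZZ} then reached
every order by applying Gauss--Legendre or left Gauss--Radau quadrature
recursively to the Duhamel formula. They observed that the key to the MBP is
that these rules underestimate the integrals of growing exponentials. Their
recursion for order $p$ makes $s_p$ evaluations of the nonlinear term per step,
where
\begin{equation}\label{nested}
s_1=1,\qquad s_p=1+\lfloor p/2\rfloor\,s_{p-1}.
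\end{equation}
The sequence begins $1,2,3,7,15,46$, and
$s_p\ge\lfloor p/2\rfloor!\,\lfloor (p-1)/2\rfloor!$.

The main contribution of this paper is to characterize the unconditionally
MBP-preserving sIFRK schemes and to determine their optimal cost. We show that
the underestimation property, imposed on every row of the Butcher table, is
necessary as well as sufficient, whereas the conditions of \cite{LLJF} are not
necessary. This property forces the leading errors of all stages to have the
same sign, so they cannot cancel. The least number $S(p)$ of stages for order
$p$ is therefore governed by the location of the nodes of positive quadrature
rules. We find $S(4)=6$ and $S(5)=10$, and we prove
\[
0.115\,p^3\ln p\le S(p)\le0.12\,p^3\ln p\qquad\text{for large }p .
\]
The upper bound replaces the factorial cost \eqref{nested} by a polynomial one.
The lower bound shows that, for large $p$, no sIFRK scheme can save more than
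about four percent on it. As in \cite{LLJF}, an sIFRK scheme has constant
nonnegative coefficients by definition. The lower bounds make no claim about
the modified methods mentioned above.

The paper proceeds as follows. Section \ref{sec2} recalls the framework for
the MBP. Section \ref{sec3} contains the necessary and sufficient condition,
the order and error analysis, and the barrier for SSP schemes. Optimal schemes
up to order five are presented in Section \ref{sec4}, and the bounds for large
$p$ are proved in Section \ref{sec5}. Section \ref{sec6} lists what remains open.

\section{Overview on maximum bound principle}\label{sec2}

We use the setting of \cite{Du21,LLJF}. After discretization in space,
\eqref{pde} becomes
\begin{equation}\label{ode}
u_t=\Lh u+f[u],
\end{equation}
where $u(t)$ is a real function on a finite grid and $\Lh$ is a matrix. We write
$\|\cdot\|$ for the maximum norm and the induced matrix norm.

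\begin{assumption}\label{as1}
The operator $f$ acts pointwise through a function $f_0\in C^1(\R)$, and
$f_0(\gamma)\le0\le f_0(-\gamma)$ for some $\gamma>0$.
\end{assumption}

\begin{assumption}\label{as2}
If a grid function $w$ attains its maximum at a grid point, then $\Lh w\le0$ at
that point.
\end{assumption}

Assumption \ref{as2} holds for the central difference Laplacian with periodic or
homogeneous Neumann boundary conditions. Applied to $w\equiv\pm1$, it shows that
$\Lh$ annihilates constants. Choose a stabilizing constant $\kappa>0$ with
\begin{equation}\label{kappa}
\kappa\ge\max_{|\xi|\le\gamma}|f_0'(\xi)|,
\end{equation}
and set $\Lk=\Lh-\kappa\mathcal{I}$ and $\N=f+\kappa\mathcal{I}$. Then \eqref{ode}
reads $u_t=\Lk u+\N[u]$.

\begin{lemma}[\cite{Du21}]\label{basic}
Under Assumptions \ref{as1} and \ref{as2} and the requirement \eqref{kappa}:
\begin{itemize}
\item[{\rm(i)}] $\|e^{t\Lk}\|\le e^{-\kappa t}$ for $t\ge0$;
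\item[{\rm(ii)}] $\|\N[v]\|\le\kappa\gamma$ and
$\|\N[v]-\N[w]\|\le2\kappa\|v-w\|$ whenever $\|v\|,\|w\|\le\gamma$;
\item[{\rm(iii)}] if $\|u(0)\|\le\gamma$, the solution of \eqref{ode} satisfies
$\|u(t)\|\le\gamma$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\section{Unconditionally MBP-preserving stabilized IFRK methods}\label{sec3}

\subsection{A necessary and sufficient condition}

An $s$-stage sIFRK scheme \cite{LLJF} is given by $u^{(0)}=u^n$,
$u^{n+1}=u^{(s)}$ and
\begin{equation}\label{scheme}
u^{(i)}=e^{c_i\tau\Lk}u^n+\tau\sum_{j=0}^{i-1}a_{ij}e^{(c_i-c_j)\tau\Lk}\N[u^{(j)}],
\qquad1\le i\le s,
\end{equation}
where
\[
a_{ij}\ge0,\qquad c_0=0,\qquad c_i=\sum_{j}a_{ij},\qquad c_s=1 .
\]
One step costs $s$ evaluations of $\N$. The scheme is \emph{unconditionally
MBP-preserving} if $\|u^n\|\le\gamma$ implies $\|u^{n+1}\|\le\gamma$ for all
$\tau>0$ and all $\Lh,f,\kappa$ as in Section \ref{sec2}.

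We call $j$ a \emph{parent} of $i$ if $a_{ij}>0$. A stage with $c_i=0$ equals
$u^n$ and can be merged with stage $0$. A stage that is not linked to stage $s$
by a chain of parents can be deleted. We always assume that these reductions
have been made; they do not change $u^{n+1}$.

By a \emph{rule} we mean a finite sum $Q\varphi=\sum_jw_j\varphi(\theta_j)$ with
weights $w_j>0$ and nodes $\theta_j\ge0$, viewed as an approximation of
$\int_0^1\varphi\,d\theta$. Its \emph{order} is the largest $q$ such that it is
exact for polynomials of degree less than $q$. We call $Q$ \emph{admissible} if
\[
Q(e^{x\theta})\le\int_0^1e^{x\theta}\,d\theta\qquad\text{for all }x\ge0 .
\]
Row $i$ of the Butcher table defines a rule $Q_i$, with nodes $c_j/c_i$ and
weights $a_{ij}/c_i$, where $j$ runs over the parents of $i$. Its order is
denoted by $q_i$. As in \cite{LLJF}, let
\[
g_i(x)=e^{-c_ix}+x\sum_ja_{ij}e^{-(c_i-c_j)x}.
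\]
Then $Q_i$ is admissible if and only if the function
\begin{equation}\label{Di}
D_i(x):=e^{c_ix}\bigl(1-g_i(x)\bigr)=e^{c_ix}-1-x\sum_ja_{ij}e^{c_jx}
\end{equation}
is nonnegative on $[0,\infty)$.

\begin{theorem}\label{thm-iff}
The scheme \eqref{scheme} is unconditionally MBP-preserving if and only if
\begin{equation}\label{cond}
g_i(x)\le1\qquad\text{for all }x\ge0\text{ and }1\le i\le s,
\end{equation}
that is, if and only if every $Q_i$ is admissible. In that case $c_j<c_i$
whenever $a_{ij}>0$, and $\|u^n\|\le\gamma$ implies $\|u^{(i)}\|\le\gamma$ for
all $i$.
\end{theorem}

\begin{proof}
Suppose that \eqref{cond} holds. If $a_{ij}>0$ and $c_j\ge c_i$, then
$g_i(x)\ge a_{ij}x$ is unbounded. Hence parents have strictly smaller abscissas.
The rest is the argument of \cite{LLJF}: if the stages before $i$ are bounded by
$\gamma$, then Lemma \ref{basic} gives
$\|u^{(i)}\|\le g_i(\kappa\tau)\gamma\le\gamma$.

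Conversely, suppose that $g_k(x)>1$ for some $k$ and some $x>0$. Fix any
$\Lh,\gamma,\kappa$ and take $\tau=x/\kappa$. Let $\chi\in C^1(\R)$ be bounded and
nondecreasing, zero on $(-\infty,\gamma]$ and positive on $(\gamma,\infty)$. For
$M\ge0$, the function
\[
f_0(\xi)=\kappa(\gamma-\xi)+M\chi(\xi)
\]
satisfies Assumption \ref{as1} and \eqref{kappa}. Starting from
$u^n\equiv\gamma$, all stages are constant in space, and
\begin{equation}\label{test}
u^{(i)}=\gamma g_i(x)+M\tau\sum_ja_{ij}e^{-(c_i-c_j)x}\chi(u^{(j)}).
\end{equation}
Thus $u^{(k)}\ge\gamma g_k(x)>\gamma$ for every $M$. If $k=s$, the MBP is already
violated. Otherwise, every stage with parent $k$ tends to $+\infty$ as
$M\to\infty$. Following a chain of parents from $k$ to $s$, we obtain
$u^{n+1}\to+\infty$.
\end{proof}

\begin{remark}
Theorem 3.1 of \cite{LLJF} assumes that the abscissas are nondecreasing and that
each $g_i$ is nonincreasing. By Theorem \ref{thm-iff}, the first assumption is
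necessary up to a renumbering of the stages. The second is not. For
$a_{10}=a_{20}=0.99$ and $a_{21}=0.01$, both rules are left Riemann sums, hence
admissible, but $g_2(10)<0.1<e^{-1}<g_2(100)$.
\end{remark}

\begin{remark}
Implicit tables with nonnegative entries give nothing new. For $\Lh=0$ on a
one-point grid and the above $f_0$, the stage equations are \eqref{test}. They
have a solution by Brouwer's theorem, and the argument applies to every
solution. So \eqref{cond} is again necessary. It forces $c_j<c_i$ whenever
$a_{ij}>0$, which makes the table explicit after sorting.
\end{remark}

\subsection{Order conditions and convergence analysis}

The order of an sIFRK scheme means the classical order of the underlying
Runge--Kutta method. Define the \emph{rank} of a stage by
\begin{equation}\label{rank}
r_0=\infty,\qquad r_i=\min\Bigl\{q_i,\ 1+\min_{j:\,a_{ij}>0}r_j\Bigr\}.
\end{equation}
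Thus $r_i\ge k$ means that $Q_i$ has order at least $k$ and all parents of $i$
have rank at least $k-1$. For a general Runge--Kutta method, $r_s$ is only a
crude lower bound for the order. Here it is exact.

\begin{theorem}\label{thm-order}
An unconditionally MBP-preserving sIFRK scheme has order exactly $r_s$.
\end{theorem}

\begin{proof}
For any smooth differential equation, the local error of stage $i$ is a
quadrature error of size $O(\tau^{q_i+1})$, plus $O(\tau)$ times the errors of
the parents. By induction it is $O(\tau^{r_i+1})$, so the order is at least
$r_s$.

For the converse, expand \eqref{Di} as
\[
D_i(x)=\sum_{k\ge0}d_{ik}\frac{x^{k+1}}{k!},\qquad
d_{ik}=\frac{c_i^{k+1}}{k+1}-\sum_ja_{ij}c_j^k .
\]
The first nonzero coefficient has $k=q_i$. Since $D_i\ge0$ on $[0,\infty)$,
\begin{equation}\label{sign}
d_{ik}=0\quad(k<q_i),\qquad d_{iq_i}>0 .
\end{equation}
Apply the Runge--Kutta method with step $x$ to $w'=w$, $w(0)=1$. The stage
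values satisfy $W_i=1+x\sum_ja_{ij}W_j$. Hence the errors $E_i=e^{c_ix}-W_i$
satisfy
\[
E_0=0,\qquad E_i=D_i+x\sum_ja_{ij}E_j .
\]
By \eqref{sign} and induction, every nonzero term on the right has a positive
leading coefficient. Therefore $E_i=C_ix^{r_i+1}+O(x^{r_i+2})$ with $C_i>0$, and
the order is at most $r_s$.
\end{proof}

The loss of order is visible within the class \eqref{ode}: for $f=0$ and
$u^n\equiv\gamma$, the error after one step is
$\gamma e^{-\kappa\tau}E_s(\kappa\tau)$.

The error bound of \cite{LLJF} contains the factor $e^{2\kappa st_n}$, which
would be of little use for schemes with many stages. The next estimate does not
depend on the Butcher table. It extends the estimate proved in \cite{QZZ} for
their recursion.

\begin{theorem}\label{thm-error}
Let the scheme \eqref{scheme} be unconditionally MBP-preserving and of order at
least $p$. Let $f_0\in C^p$, and let $u$ solve \eqref{ode} with $u(0)=u^0$,
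$\|u^0\|\le\gamma$. Set $M_0=\kappa\gamma$ and
$M_k=\max_{0\le t\le T}\|(\partial_t-\Lk)^k\N[u(t)]\|$ for $1\le k\le p$. Then,
for every $\tau>0$ and $t_n=n\tau\le T$,
\[
\|u(t_n)-u^n\|\le\frac{K_p}{\kappa\,(p+1)!}\,(e^{\kappa t_n}-1)\,\tau^p,
\qquad K_p=2\sum_{k=0}^p(2\kappa)^{p-k}M_k .
\]
\end{theorem}

\begin{proof}
Put $x=\kappa\tau$. Consider one step from two data $u^n,v^n$ bounded by
$\gamma$, and let $\varepsilon_i=e^{c_ix}\|u^{(i)}-v^{(i)}\|$. Lemma \ref{basic}
and Theorem \ref{thm-iff} give
$\varepsilon_i\le\varepsilon_0+2x\sum_ja_{ij}\varepsilon_j$. Since
$D_i(2x)\ge0$, induction yields $\varepsilon_i\le e^{2c_ix}\varepsilon_0$. So one
step has Lipschitz constant at most $e^{\kappa\tau}$.

Now start a step from $u(t_n)$, and let $\eta_i=\|u(t_n+c_i\tau)-u^{(i)}\|$. We
claim that
\begin{equation}\label{local}
\eta_i\le K_k\frac{(c_i\tau)^{k+1}}{(k+1)!},\qquad0\le k\le\min\{r_i,p\}.
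\end{equation}
For $k=0$ this follows from the Duhamel formula and the bound $\kappa\gamma$ on
$\N$. For $k\ge1$, let
$\varphi(\theta)=e^{(c_i-\theta)\tau\Lk}\N[u(t_n+\theta\tau)]$, so that
$\|\varphi^{(k)}\|\le\tau^kM_k$ on $[0,c_i]$. The Duhamel formula gives
\[
\eta_i\le\tau\Bigl\|\int_0^{c_i}\varphi\,d\theta-\sum_ja_{ij}\varphi(c_j)\Bigr\|
+2\kappa\tau\sum_ja_{ij}\eta_j .
\]
By \eqref{sign}, $\sum_ja_{ij}c_j^k\le c_i^{k+1}/(k+1)$. Subtracting from
$\varphi$ its Taylor polynomial of degree $k-1$ at $0$, we bound the first term by
$2M_k(c_i\tau)^{k+1}/(k+1)!$. By induction on $k$, the second term is at most
$2\kappa K_{k-1}(c_i\tau)^{k+1}/(k+1)!$. As $K_k=2M_k+2\kappa K_{k-1}$, this
proves \eqref{local}.

By Theorem \ref{thm-order} we may take $i=s$ and $k=p$. Summing the local errors
and using $\sum_{l<n}e^{l\kappa\tau}\le(e^{\kappa t_n}-1)/(\kappa\tau)$ completes
the proof.
\end{proof}

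\subsection{Strong stability-preserving sIFRK schemes}

An sIFRK scheme is an SSP-sIFRK scheme \cite{IGG,LLJF} if
\[
a_{ij}=\beta_{ij}+\sum_{l=j+1}^{i-1}\alpha_{il}a_{lj}
\]
for some $\alpha_{ij},\beta_{ij}\ge0$ such that $\sum_j\alpha_{ij}=1$, and
$\beta_{ij}=0$ whenever $\alpha_{ij}=0$. It was noticed in \cite{LLJF} that
several such schemes fail the sufficient conditions given there. There is in
fact an order barrier.

\begin{corollary}
An unconditionally MBP-preserving SSP-sIFRK scheme has order at most two.
\end{corollary}

\begin{proof}
We recall why an SSP method has positive weights (cf.\ \cite{Kr}). We show by
induction on $i$ that $a_{ik}>0$ and $a_{kj}>0$ imply $a_{ij}>0$. If
$\beta_{ik}>0$, then $a_{ij}\ge\alpha_{ik}a_{kj}>0$. Otherwise
$\alpha_{il}a_{lk}>0$ for some $l<i$, and $a_{ij}\ge\alpha_{il}a_{lj}>0$ by
induction. Hence every stage before $s$ is a parent of $s$. The only parent of
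stage $1$ is stage $0$, so $r_1=1$. Thus $r_s\le2$.
\end{proof}

Order two is attained by $a_{10}=\frac23$, $a_{20}=\frac14$, $a_{21}=\frac34$,
whose rules are admissible by Lemma \ref{lem-adm} below. In every SSP
representation of this scheme, $\beta_{21}/\alpha_{21}\ge2>c_2-c_1$. So the
sufficient condition $\beta_{ij}/\alpha_{ij}\le c_i-c_j$ of \cite{LLJF} is not
necessary either.

\section{Examples of optimal unconditionally MBP-preserving sIFRK schemes}\label{sec4}

Let $S(p)$ be the least number of stages of an unconditionally MBP-preserving
sIFRK scheme of order at least $p$. To specify a scheme, we give the abscissas
and the rules $Q_i$; then $a_{ij}$ is $c_i$ times the weight of $Q_i$ at
$c_j/c_i$. Admissibility will be checked with the following lemma.

\begin{lemma}\label{lem-adm}
Suppose that the nodes of $Q$ are $m$ points of $(0,1)$ and possibly the point
$0$. If $Q$ has order at least $2m$ and $Q(\theta^{2m})\le1/(2m+1)$, then $Q$ is
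admissible.
\end{lemma}

\begin{proof}
A nontrivial sum $\sum_lP_l(x)e^{\lambda_lx}$, with distinct real $\lambda_l$ and
real polynomials $P_l$ of degree less than $n_l$, has at most $\sum_ln_l-1$ real
zeros, counted with multiplicity \cite[Part V, Problem 75]{PS}. Hence
\[
D(x)=e^x-1-xQ(e^{x\theta})
=\sum_{k\ge0}\Bigl(\frac1{k+1}-Q(\theta^k)\Bigr)\frac{x^{k+1}}{k!}
\]
has at most $2m+2$ real zeros. Also $D(x)\to+\infty$ as $x\to+\infty$. If
$Q(\theta^{2m})=1/(2m+1)$, the origin accounts for all the zeros. Otherwise the
origin has multiplicity $2m+1$, and $D>0$ for small $x>0$. The number of positive
zeros is then even and at most one. In both cases $D>0$ on $(0,\infty)$.
\end{proof}

The lemma covers the Euler rule $\varphi\mapsto\varphi(0)$ and the Gauss--Legendre
and left Gauss--Radau rules. Nesting these as in \cite{QZZ}, with the Euler rule
in place of their ETD step at the lowest level, gives $S(p)\le s_p<\infty$.

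We use two families of rules. For $\frac12\le\alpha\le\frac23$, let
\[
G_\alpha\varphi=\Bigl(1-\frac1{2\alpha}\Bigr)\varphi(0)+\frac1{2\alpha}\varphi(\alpha).
\]
Since $G_\alpha(\theta^2)=\alpha/2$, this rule is admissible. Its order is $2$ for
$\alpha<\frac23$ and $3$ for $\alpha=\frac23$. Next, for
\begin{equation}\label{ab}
0<\alpha<\tfrac23<\beta<1,\qquad6\alpha\beta=4(\alpha+\beta)-3,\qquad
1\le\alpha+\beta\le\tfrac65,
\end{equation}
let $H_{\alpha,\beta}$ be the interpolatory rule
\[
H_{\alpha,\beta}\varphi=\frac{\alpha+\beta-1}{6\alpha\beta}\varphi(0)
+\frac{3\beta-2}{6\alpha(\beta-\alpha)}\varphi(\alpha)
+\frac{2-3\alpha}{6\beta(\beta-\alpha)}\varphi(\beta).
\]
The equation in \eqref{ab} says that $\theta(\theta-\alpha)(\theta-\beta)$ has
integral zero, so the order is at least $4$. Moreover,
\[
\frac15-H_{\alpha,\beta}(\theta^4)=\int_0^1\theta^2(\theta-\alpha)(\theta-\beta)\,d\theta
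=\frac1{30}-\frac{\alpha+\beta}{36}\ge0,
\]
so the rule is admissible. With $\rho_\pm=(6\pm\sqrt6)/10$, the rule
$H_{\rho_-,\rho_+}$ is the left Radau rule of order $5$.

\subsection{Fourth-order sIFRK scheme}

The six-stage scheme sIFRK(6,4) is
\begin{equation}\label{six}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cccccc|c|c}
i&c_i&a_{i0}&a_{i1}&a_{i2}&a_{i3}&a_{i4}&a_{i5}&Q_i&r_i\\ \hline
1&\frac19&\frac19&&&&&&\text{Euler}&1\\
2&\frac29&0&\frac29&&&&&G_{1/2}&2\\
3&\frac13&\frac1{12}&0&\frac14&&&&G_{2/3}&3\\
4&\frac59&\frac5{54}&0&0&\frac{25}{54}&&&G_{3/5}&2\\
5&\frac56&\frac5{24}&0&0&0&\frac58&&G_{2/3}&3\\ \hline
6&1&\frac1{10}&0&0&\frac12&0&\frac25&H_{1/3,5/6}&4
\end{array}
\end{equation}
By Theorems \ref{thm-iff} and \ref{thm-order}, it is unconditionally
MBP-preserving and has order four. Its first one, two and three stages, after
rescaling, are schemes of orders one, two and three given in \cite{LLJF}.

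\subsection{Fifth-order sIFRK scheme}

The numbers
\[
\alpha=\frac{5\rho_-}{6\rho_+}=\frac{7-2\sqrt6}{6}=0.3501\ldots,\qquad
\beta=\frac{33+2\sqrt6}{45}=0.8421\ldots
\]
satisfy \eqref{ab}. Stages $1$ to $6$ of sIFRK(10,5) are those of \eqref{six},
with all coefficients multiplied by $\rho_-$. In particular $c_5=\alpha\rho_+$ and
$c_6=\rho_-$. The other stages are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
i&c_i&Q_i&\text{parents}&r_i\\ \hline
7&\frac23\beta\rho_+&G_{3\alpha/(2\beta)}&0,\,5&2\\
8&\beta\rho_+&G_{2/3}&0,\,7&3\\
9&\rho_+&H_{\alpha,\beta}&0,\,5,\,8&4\\
10&1&H_{\rho_-,\rho_+}&0,\,6,\,9&5
\end{array}
\]
Here $3\alpha/(2\beta)=0.6236\ldots$ lies in $[\frac12,\frac23]$. All rules are
admissible, so the scheme is unconditionally MBP-preserving and has order five.

\subsection{Optimality}

We shall use one principle repeatedly. Suppose that $Q$ is exact for a
polynomial $V$ of integral zero, and that $V$ does not take both signs on the
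nodes. Then every node is a zero of $V$.

\begin{theorem}\label{thm-small}
For $p=1,2,3,4,5$, we have $S(p)=1,2,3,6,10$, respectively.
\end{theorem}

\begin{proof}
The schemes above give the upper bounds. For the lower bounds, let $Q$ be a rule
with nodes in $[0,1)$, and let $\sigma_\pm=(3\pm\sqrt3)/6$. We claim that $Q$ has a
node in each interval listed here:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{order at least}&\text{interval}&V\\ \hline
3&[\frac23,1)&\theta(\theta-\frac23)\\
4&[\sigma_+,1)&(\theta-\sigma_-)^2(\theta-\sigma_+)\\
4&(0,\frac12]&\theta(1-\theta)(\theta-\frac12)\\
5&[\rho_+,1)&\theta(\theta-\rho_-)^2(\theta-\rho_+)\\
5&(0,\rho_-]&\theta(\theta-\rho_-)(\theta-\rho_+)^2
\end{array}
\]
Each $V$ has integral zero, and has one sign on the rest of $[0,1)$. If the
interval contained no node, all nodes would be zeros of $V$ outside it. Then $Q$
would annihilate, respectively, $\theta$, $(\theta-\sigma_-)^2$, $\theta$,
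$\theta(\theta-\rho_-)^2$ or $\theta(\theta-\rho_+)^2$. This contradicts exactness.

Consider a stage of rank at least $k$ with abscissa $c>0$. We show that $(0,c]$
contains at least $1,2,3,6,10$ distinct abscissas for $k=1,\dots,5$. For $k\le3$,
it suffices to note that a stage of rank at least $k\ge2$ has a parent of rank at
least $k-1$ with a smaller positive abscissa.

For $k=4$, passing twice to a parent gives three abscissas in
$[\frac23\sigma_+c,c]$, and $\frac23\sigma_+>0.52$. There is also a parent of rank
at least $3$ in $(0,c/2]$, which supplies three more.

For $k=5$, passing three times to a parent gives four abscissas in
$[\frac23\sigma_+\rho_+c,c]$, and $\frac23\sigma_+\rho_+>0.44>\rho_-$. A parent of
rank at least $4$ in $(0,\rho_-c]$ supplies six more. The result now follows from
Theorem \ref{thm-order}.
\end{proof}

\section{The optimal number of stages at high order}\label{sec5}

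Let $\zeta_l$ be the square of the $l$th positive zero of the Bessel function
$J_0$, so that
\[
\zeta_1=5.78318\ldots,\qquad\zeta_2=30.47126\ldots,\qquad\zeta_3=74.88700\ldots.
\]

\begin{theorem}\label{thm-main}
We have
\[
0.1152<\frac{2}{3\zeta_1}\le\liminf_{p\to\infty}\frac{S(p)}{p^3\ln p}
\le\limsup_{p\to\infty}\frac{S(p)}{p^3\ln p}\le\frac{2}{3\cdot5.595}<0.1192 .
\]
\end{theorem}

The rate arises as follows. A rule of order $k$ needs nodes within about $k^{-2}$
of both ends of the interval. At the left end, this forces about $2\ln k$ units of
the variable $-\ln c$ to be covered for each rank $k$. At the right end, it forces
about $k^2$ stages per unit.

We first fix notation. Let $P(\theta)=P_m(2\theta-1)$ be the shifted Legendre
polynomial of degree $m$, with zeros $1>\theta_1>\dots>\theta_m>0$. Set
\[
\Lambda=4m(m+1),\qquad y=\Lambda(1-\theta),\qquad y_l=\Lambda(1-\theta_l).
\]
We need the following classical facts \cite{Sz}.
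\begin{itemize}
\item[(F1)] For fixed $l$, $y_l\to\zeta_l$ as $m\to\infty$
\cite[Theorem 8.1.2]{Sz}. By symmetry, $\Lambda\theta_{m+1-l}=y_l$.
\item[(F2)] If $\theta_l=\cos^2(\vartheta_l/2)$ with $0<\vartheta_l<\pi$, then
$\frac{(2l-1)\pi}{2m+1}\le\vartheta_l\le\frac{2l\pi}{2m+1}$
\cite[Theorem 6.21.2]{Sz}.
\item[(F3)] The Gauss weights on $[0,1]$ are
$w_l=1/\bigl(\theta_l(1-\theta_l)P'(\theta_l)^2\bigr)$.
\item[(F4)] The gaps between consecutive zeros are nondecreasing from either end
to the middle. This is Sturm's comparison theorem for $v=\sqrt{1-x^2}\,P_m(x)$,
which solves $v''+\bigl(\frac{m(m+1)}{1-x^2}+\frac1{(1-x^2)^2}\bigr)v=0$.
\end{itemize}

\subsection{The lower bound}

The following lemma is a form of the Chebyshev--Markov--Stieltjes separation
theorem.

\begin{lemma}\label{lem-gap}
Let $Q$ have order at least $k\ge2$ and nodes in $[0,1)$, and let
$m=\lfloor k/2\rfloor$. Then $Q$ has a node in $[\theta_1,1)$. Every closed
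subinterval of $[0,1]$ of length $8/k$ contains $\sqrt\theta$ for some node
$\theta$, and contains $\sqrt{1-\theta'}$ for some node $\theta'$.
\end{lemma}

\begin{proof}
By Gauss quadrature, the polynomials $P^2/(\theta-\theta_1)$ and
$P^2/((\theta-\theta_l)(\theta-\theta_{l+1}))$ have integral zero. If
$[\theta_1,1)$, respectively $[\theta_{l+1},\theta_l]$, contained no node, every
node would be a zero of $P$ outside that interval. Then $Q$ would annihilate
$P^2/(\theta-\theta_1)^2$, respectively $P^2/(\theta-\theta_l)^2$, which is
impossible.

By (F2), every closed subinterval of $[0,\pi]$ of length $5\pi/(2m+1)$ contains two
consecutive angles $\vartheta_l,\vartheta_{l+1}$, and therefore the angle of a node.
The second assertion follows, because $5\pi/(2m+1)<16/k$ and the functions
$\cos(\vartheta/2)$ and $\sin(\vartheta/2)$ are monotone and $\frac12$-Lipschitz on
$[0,\pi]$.
\end{proof}

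\begin{proof}[Proof of the lower bound in Theorem \ref{thm-main}]
Take an unconditionally MBP-preserving scheme of order at least $p$, and let
\[
T_k=\{-\ln c_i:\ i\ge1,\ r_i\ge k\}.
\]
Then $T_k\subset T_{k-1}$ and $s\ge\#T_1$. Also $0\in T_p$ by Theorem
\ref{thm-order}. Below, $k\ge k_0$ for a large absolute constant $k_0$, and all
constants and $o(1)$ terms are independent of $p$ and of the scheme.

If $t\in T_k$ and $\theta>0$ is a node of the corresponding rule, then
$t-\ln\theta\in T_{k-1}$. By Lemma \ref{lem-gap}, $T_{k-1}$ therefore meets each of
the intervals
\begin{align}
&(t,\ t+\lambda_k],&&\lambda_k=(\zeta_1+o(1))k^{-2},\label{A}\\
&[t+b,\ t+b+2],&&0\le b\le2\ln(k/13),\label{B}\\
&[t+b,\ t+b+C(\sqrt b\,k^{-1}+k^{-2})],&&0\le b\le2 .\label{C}
\end{align}
For \eqref{A}, take $\lambda_k=-\ln\theta_1$ and use (F1). For \eqref{B}, the
interval $[e^{-b/2-1},e^{-b/2}]$ is longer than $8/k$. For \eqref{C}, choose a node
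with $0\le\sqrt{1-\theta}-\sqrt{1-e^{-b}}\le8/k$; it satisfies
$0\le e^{-b}-\theta\le16\sqrt b/k+64/k^2$.

Say that a set is \emph{$\varepsilon$-dense up to $Y$} if it meets
$[z-\varepsilon,z]$ for every $z\in[0,Y]$. Define $Y_p=0$ and
$Y_{k-1}=Y_k+2\ln(k/13)$.

\emph{Step 1: $T_k$ is $2$-dense up to $Y_k$.} This is clear for $k=p$. Assume it
for $k$, and let $Y_k<z\le Y_{k-1}$. Choose $t\in T_k\cap[Y_k-2,Y_k]$. Either
$t\in[z-2,z]$, or \eqref{B} with $b=z-2-t$ gives a point of $T_{k-1}$ in $[z-2,z]$.

\emph{Step 2: refinement.} Suppose that $T_k$ is $\varepsilon$-dense up to $Y$, with
$\varepsilon\le2$, and put $\varepsilon'=C(\sqrt\varepsilon\,k^{-1}+k^{-2})$. Given
$z\in[0,Y]$, choose $t\in T_k\cap[z-\varepsilon,z]$. Either
$t\in[z-\varepsilon',z]$, or \eqref{C} with $b=z-\varepsilon'-t$ gives a point of
$T_{k-1}$ in $[z-\varepsilon',z]$. So $T_{k-1}$ is $\varepsilon'$-dense up to $Y$.
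Using this twice, we find that $T_{k-2}$ is $\varepsilon_k$-dense up to $Y_k$, where
$\varepsilon_k=O(k^{-3/2})$.

\emph{Step 3: counting.} Let $\nu=\lceil k^{2/3}\rceil$ and
$\lambda=\max_{k-2-\nu\le l\le k}\lambda_l=(\zeta_1+o(1))k^{-2}$. Let $t<t'$ be
consecutive points of $T_{k-2}$ in $[0,Y_k]$. Then
\[
(t'-t)/\lambda\le\varepsilon_k/\lambda=O(k^{1/2})\le\nu .
\]
Repeated use of \eqref{A} gives points $t=t_0<t_1<\dots<t_\nu$ of $T_1$ with
$t_i\le t+i\lambda$. Hence $[t,t')$ contains at least $(t'-t)/\lambda$ points of
$T_1$. Adding over the consecutive pairs in $(Y_{k+1},Y_k]$, we get
\[
\#\bigl(T_1\cap(Y_{k+1},Y_k]\bigr)\ge\frac{Y_k-Y_{k+1}-3\varepsilon_k}{\lambda}
=\Bigl(\frac2{\zeta_1}+o(1)\Bigr)k^2\ln k .
\]
These intervals are disjoint. Summing over $k_0\le k<p$ gives
$s\ge(\frac{2}{3\zeta_1}+o(1))\,p^3\ln p$.
\end{proof}

\subsection{The upper bound}

To avoid the branching behind \eqref{nested}, we let all stages draw their nodes
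from one grid, which is nearly uniform in $-\ln c$. It is classical that a positive
rule on a uniform grid needs a number of points quadratic in its order
\cite{Wilson}. We need, in addition, admissibility and a spacing close to the largest
one allowed by Lemma \ref{lem-gap}, which is about $\zeta_1/\Lambda$.

\begin{lemma}\label{lem-grid}
For all sufficiently large $m$, the following holds. Let
$1=\xi_0>\xi_1>\dots>\xi_J>0$ satisfy
\[
5.59\le\Lambda\ln(\xi_i/\xi_{i+1})\le5.6\quad(0\le i<J),\qquad\xi_J\le\theta_m/2 .
\]
Then there is an admissible rule of order at least $2m$ whose nodes are among
$\xi_1,\dots,\xi_J$.
\end{lemma}

\begin{proof}
We split each Gauss node between two adjacent grid points, and restore exactness by
a fixed point argument. All numerical inequalities below hold for large $m$,
uniformly in the indices and in the grid. They use (F1) only for $l\le3$.

\emph{Step 1: sums over the zeros.} Put $z_l=1-\theta_l$. We have $P(1)=1$ and
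$P'(1)=m(m+1)$, so $\sum_l1/z_l=m(m+1)$. Evaluating the equation
$\theta(1-\theta)P''+(1-2\theta)P'+m(m+1)P=0$ and its derivative at $\theta_j$ gives
\begin{align*}
\sum_{l\ne j}\frac1{z_l-z_j}&=\frac{P''}{2P'}(\theta_j)=\frac{\theta_j-z_j}{2\theta_jz_j},\\
\sum_{l\ne j}\frac1{(z_l-z_j)^2}
&=\Bigl[\Bigl(\frac{P''}{2P'}\Bigr)^2-\frac{P'''}{3P'}\Bigr](\theta_j)
=\frac{m(m+1)+3}{3\theta_jz_j}-\frac5{12\theta_j^2z_j^2}.
\end{align*}
Set $\omega_l=\theta_l/y_l$ and $R_{jl}=y_j/(y_j-y_l)$. By partial fractions,
$\sum_l\omega_l=m^2/\Lambda$ and
\begin{align}
\sum_{l\ne j}\omega_lR_{jl}&=\frac14+\frac1\Lambda-\frac3{2y_j},\label{I1}\\
\sum_{l\ne j}\omega_lR_{jl}^2&=\frac13+\frac1\Lambda-\frac{23}{12y_j}
+\frac1{12\Lambda\theta_j}.\label{I2}
\end{align}
Since $\omega_1\to1/\zeta_1=0.172915\ldots$, we have
\begin{equation}\label{om}
\omega_1\le0.173,\qquad\sum_{l\ge2}\omega_l\le0.0771 .
\end{equation}
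Write $\sum'$ for a sum over $l\ge2$, $l\ne j$. For $j=1$, we have
$-0.235\le R_{1l}<0$, so \eqref{I1} gives
\begin{equation}\label{j1}
{\sum}'\omega_l|R_{1l}|\le0.0094,\qquad{\sum}'\omega_lR_{1l}^2\le0.0023 .
\end{equation}
For $j\ge2$, we have $1\le R_{j1}\le1.235$ and $\Lambda\theta_j\ge y_1$. Removing the
term $l=1$ from \eqref{I1} and \eqref{I2} gives
\begin{equation}\label{j2}
-0.013\le{\sum}'\omega_lR_{jl}\le0.0771,\qquad
{\sum}'\omega_lR_{jl}^2\le\frac13+\frac1\Lambda+\frac1{12y_1}-\omega_1\le0.175 .
\end{equation}
By the Cauchy--Schwarz inequality, $\sum'\omega_l|R_{jl}|\le0.117$. Combining this
with the first bound in \eqref{j2}, we obtain
\begin{equation}\label{j3}
\sum_{2\le l<j}\omega_lR_{jl}\le0.098,\qquad\sum_{l>j}\omega_l|R_{jl}|\le0.098
\qquad(j\ge2).
\end{equation}

\emph{Step 2: the form of the rule.} Let $(\mu,e)$ range over the box
\[
\mathcal{B}:\qquad0\le\mu_l\le1\ \ (1\le l\le m),\qquad-0.17\le e_1\le0,\qquad
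|e_l|\le2\ \ (2\le l\le m).
\]
Let $\pi_l$ be the probability measure with mean $\theta_l(1-e_l/\Lambda)$ that is
carried by the two adjacent grid points enclosing this mean. It depends
continuously on $e_l$. Denote its expectation by $\E_l$, and put
\[
X_l=\Lambda(1-\theta/\theta_l)=(y-y_l)/\theta_l,\qquad\text{so that }\E_lX_l=e_l .
\]
For $l\ge2$, the two grid points are at most $5.601$ apart in the variable $X_l$.
Hence, on the support of $\pi_l$,
\begin{equation}\label{var2}
|X_l|\le7.61,\qquad\text{and}\qquad\E_lX_l^2\le2^2+\tfrac14(5.601)^2\le11.85 .
\end{equation}
The grid points $\xi_1,\xi_2$ have $y$-values $A\in[5.589,5.6]$ and
$B\in[11.17,11.2]$. Since $\E_1y\in[5.61,y_1]$, they carry $\pi_1$. At these two
points, $(y-y_1)^2=(A+B-2y_1)(y-y_1)+(y_1-A)(B-y_1)$. As $A+B>2y_1$ and $e_1\le0$,
\begin{equation}\label{var1}
\E_1X_1^2\le(y_1-A)(B-y_1)/\theta_1^2\le1.06 .
\end{equation}
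In particular, no $\pi_l$ charges $\xi_0$.

By (F4), $y_{l+1}-y_l\ge y_3-y_2>44.4$ for $2\le l\le m-2$. The first and last gaps
exceed $24.68$, and $\theta_{m-1}\to0$. Thus $|y_j-y_l|\ge44.4\,\theta_l$ for distinct
$j,l\ge2$. It follows that, on the support of $\pi_l$ and for $j\ne l$, the number
$y_j-y$ has the sign of $y_j-y_l$, and
\begin{equation}\label{sep}
\frac{y_j}{|y_j-y|}\le
\begin{cases}
1.21\,|R_{jl}|,&j\ge2,\ l\ge2,\\
1.45\,|R_{1l}|,&j=1,\ l\ge2,\\
1.59,&j\ge2,\ l=1 .
\end{cases}
\end{equation}
These constants bound $44.4/(44.4-7.61)$, $24.68/(24.68-7.61)$ and
$30.47/(30.47-11.2)$, respectively.

Let $\ell_l=P/\bigl(P'(\theta_l)(\theta-\theta_l)\bigr)$ be the Lagrange basis at the
Gauss nodes. We have just seen that $\ell_l\ne0$ on the support of $\pi_l$. So we may
define a rule with nodes among $\xi_1,\dots,\xi_J$ by
\[
Q\varphi=\sum_l\mu_lw_l\,\E_l\bigl[\varphi/\ell_l^2\bigr].
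\]

\emph{Step 3: exactness.} The polynomials $\ell_j^2$ and $(y-y_j)\ell_j^2$, for
$1\le j\le m$, span all polynomials of degree less than $2m$. Their integrals are
$w_j$ and $0$. By (F3),
\[
\frac{w_l\,\ell_j^2}{w_j\,\ell_l^2}=\theta_jy_j\,\omega_l\frac{X_l^2}{(y_j-y)^2}
\qquad(l\ne j).
\]
Therefore $Q$ has order at least $2m$ if $\mu_j=U_j$ and $\mu_je_j=V_j$ for all $j$,
where
\[
U_j=1-\theta_jy_j\sum_{l\ne j}\mu_l\omega_l\,\E_l\frac{X_l^2}{(y_j-y)^2},\qquad
V_j=y_j\sum_{l\ne j}\mu_l\omega_l\,\E_l\frac{X_l^2}{y_j-y}.
\]
We estimate these on $\mathcal{B}$ with \eqref{om}--\eqref{sep}. For $j=1$,
\begin{align*}
0\le1-U_1&\le1.45^2\cdot11.85\cdot0.0023/y_1\le0.01,\\
0\le-V_1&\le1.45\cdot11.85\cdot0.0094\le0.162 .
\end{align*}
For $j\ge2$, the terms of $V_j$ with $l<j$ are nonnegative and those with $l>j$ are
nonpositive. Hence
\begin{align*}
0\le1-U_j&\le\bigl(1.21^2\cdot11.85\cdot0.175+1.59^2\cdot1.06\cdot0.173\bigr)/y_2\le0.12,\\
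|V_j|&\le1.21\cdot11.85\cdot0.098+1.59\cdot1.06\cdot0.173\le1.7 .
\end{align*}
Since $0.162/0.99<0.17$ and $1.7/0.88<2$, the continuous map
$(\mu_j,e_j)_j\mapsto(U_j,V_j/U_j)_j$ sends $\mathcal{B}$ into itself. By Brouwer's
theorem it has a fixed point, and the corresponding rule $Q$ has order at least $2m$.

\emph{Step 4: admissibility.} By (F3), \eqref{om}, \eqref{var2} and \eqref{var1},
\[
Q(P^2)=\frac1\Lambda\sum_l\mu_l\omega_l\,\E_lX_l^2
\le\frac{0.173\cdot1.06+0.0771\cdot11.85}{\Lambda}<\frac{1.1}\Lambda .
\]
Put $\theta_*=1-4/\Lambda$. All nodes of $Q$ are smaller than $\theta_*$. For
$0\le y\le4$, we have $P=\prod_l(1-y/y_l)\ge1-y/4$, because $\sum_l1/y_l=1/4$. Hence
\[
\int_{\theta_*}^1P^2\,d\theta\ge\frac1\Lambda\int_0^4\Bigl(1-\frac y4\Bigr)^2dy
=\frac4{3\Lambda}>Q(P^2).
\]
Let $x\ge0$. Hermite interpolation at the Gauss nodes gives $e^{x\theta}=H+\psi P^2$,
where $\deg H<2m$ and $\psi(\theta)$ is a positive multiple of the divided difference
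of the exponential at $\theta_1,\theta_1,\dots,\theta_m,\theta_m,\theta$. All
derivatives of the exponential are nonnegative, so $\psi$ is nonnegative and
nondecreasing. Consequently,
\[
\int_0^1e^{x\theta}\,d\theta-Q(e^{x\theta})=\int_0^1\psi P^2\,d\theta-Q(\psi P^2)
\ge\psi(\theta_*)\Bigl(\int_{\theta_*}^1P^2\,d\theta-Q(P^2)\Bigr)\ge0 .\qedhere
\]
\end{proof}

\begin{remark}
The weights can be computed by linear programming. Step 4 applies to any nonnegative
weights on $\xi_1,\dots,\xi_J$ that satisfy the $2m$ moment equations and the linear
inequality $Q(P^2)\le4/(3\Lambda)$. The proof shows that this system is feasible.
\end{remark}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-main}]
Fix a large absolute constant $k_0$. For $k_0\le k\le p$, set
\[
\Delta_k=\frac{5.595}{k^2},\qquad J_k=\Bigl\lceil\frac{2\ln(k+1)}{\Delta_k}\Bigr\rceil,
\qquad Z_p=0,\qquad Z_{k-1}=Z_k+J_k\Delta_k,
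\]
and define the block $B_k=\{Z_k+i\Delta_k:0\le i<J_k\}$. For each $t\in B_k$ we build a
stage with abscissa $e^{-t}$ and rank at least $k$, working in order of decreasing $t$.

For $t\in B_{k_0}$, use a separate copy of the nested Gauss scheme of order $k_0$,
rescaled to $[0,e^{-t}]$. The total number of these stages does not depend on $p$.

For $t\in B_k$ with $k>k_0$, take $m=\lceil k/2\rceil$. Consider the grid of all numbers
$e^{t-t'}$ with $t'\in B_k\cup B_{k-1}$ and $t'\ge t$. Its logarithmic steps are
$\Delta_k$ and $\Delta_{k-1}$, and both $\Lambda\Delta_k$ and $\Lambda\Delta_{k-1}$ tend
to $5.595$ as $k\to\infty$. Its smallest point is at most $(1+o(1))k^{-2}$, while
$\theta_m/2=(\zeta_1/2+o(1))k^{-2}$. So Lemma \ref{lem-grid} provides an admissible rule
of order at least $k$. Its nodes correspond to stages already built, all of rank at
least $k-1$. By \eqref{rank}, the new stage has rank at least $k$.

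The last stage, $t=0$, has abscissa $1$ and rank at least $p$. Delete the unused stages.
By Theorems \ref{thm-iff} and \ref{thm-order}, the resulting scheme is unconditionally
MBP-preserving and has order at least $p$. Its number of stages is at most
\[
O(1)+\sum_{k=k_0+1}^pJ_k=\Bigl(\frac2{3\cdot5.595}+o(1)\Bigr)p^3\ln p .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec6}

An sIFRK scheme preserves the MBP unconditionally exactly when each of its rows
underestimates the integrals of growing exponentials. Its order can then be read off
from the quadrature orders of the rows. This description gives the optimal schemes up
to order five, and shows that the optimal number of stages grows like $p^3\ln p$.

Several questions remain. We have located the leading constant within four percent, but
we have not determined it, nor shown that $S(p)/(p^3\ln p)$ converges. The construction
in Section \ref{sec5} is asymptotic, and the exact values of $S(p)$ for $p\ge6$ are
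unknown. Finally, nonnegativity of the coefficients is part of the definition of the
sIFRK method and is used throughout our proofs. We do not know how much could be saved by
allowing negative coefficients.

\begin{thebibliography}{99}

\bibitem{Du19} Q. Du, L. Ju, X. Li, and Z. Qiao,
\emph{Maximum principle preserving exponential time differencing schemes for the nonlocal
Allen--Cahn equation}, SIAM J. Numer. Anal., 57 (2019), pp.~875--898.

\bibitem{Du21} Q. Du, L. Ju, X. Li, and Z. Qiao,
\emph{Maximum bound principles for a class of semilinear parabolic equations and
exponential time-differencing schemes}, SIAM Rev., 63 (2021), pp.~317--359.

\bibitem{IGG} L. Isherwood, Z. J. Grant, and S. Gottlieb,
\emph{Strong stability preserving integrating factor Runge--Kutta methods},
SIAM J. Numer. Anal., 56 (2018), pp.~3276--3307.

\bibitem{JLQY} L. Ju, X. Li, Z. Qiao, and J. Yang,
\emph{Maximum bound principle preserving integrating factor Runge--Kutta methods for
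semilinear parabolic equations}, J. Comput. Phys., 439 (2021), 110405.

\bibitem{Kr} J. F. B. M. Kraaijevanger,
\emph{Contractivity of Runge--Kutta methods}, BIT, 31 (1991), pp.~482--528.

\bibitem{Lawson} J. D. Lawson,
\emph{Generalized Runge--Kutta processes for stable systems with large Lipschitz
constants}, SIAM J. Numer. Anal., 4 (1967), pp.~372--380.

\bibitem{LYZ} B. Li, J. Yang, and Z. Zhou,
\emph{Arbitrarily high-order exponential cut-off methods for preserving maximum principle
of parabolic equations}, SIAM J. Sci. Comput., 42 (2020), pp.~A3957--A3978.

\bibitem{LLJF} J. Li, X. Li, L. Ju, and X. Feng,
\emph{Stabilized integrating factor Runge--Kutta method and unconditional preservation of
maximum bound principle}, SIAM J. Sci. Comput., 43 (2021), pp.~A1780--A1802;
arXiv:2104.09977.

\bibitem{PS} G. P\'olya and G. Szeg\H{o},
\emph{Problems and Theorems in Analysis II}, Springer, 1976.

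\bibitem{QWZZ} C. Quan, X. Wang, P. Zheng, and Z. Zhou,
\emph{Maximum bound principle and original energy dissipation of arbitrarily high-order
rescaled exponential time differencing Runge--Kutta schemes for Allen--Cahn equations},
arXiv:2404.19188, 2024.

\bibitem{QZZ} C. Quan, P. Zheng, and Z. Zhou,
\emph{Maximum bound preservation of exponential integrators for Allen--Cahn equations},
arXiv:2504.09874, 2025.

\bibitem{Sz} G. Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Wilson} M. W. Wilson,
\emph{Necessary and sufficient conditions for equidistant quadrature formula},
SIAM J. Numer. Anal., 7 (1970), pp.~134--141.

\bibitem{ZQXS} H. Zhang, X. Qian, J. Xia, and S. Song,
\emph{Unconditionally maximum-principle-preserving parametric integrating factor two-step
Runge--Kutta schemes for parabolic sine-Gordon equations}, CSIAM Trans. Appl. Math.,
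doi:10.4208/csiam-am.SO-2022-0019.

\bibitem{ZYQS} H. Zhang, J. Yan, X. Qian, and S. Song,
\emph{Up to fourth-order unconditionally structure-preserving parametric single-step
methods for semilinear parabolic equations}, Comput. Methods Appl. Mech. Engrg., 393
(2022), 114817.

\end{thebibliography}
\end{document}
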